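\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\title{Doubly spinning black hole thermodynamics at NNLO\\ in higher-curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gibbs free energy of five-dimensional, asymptotically flat black holes with two independent angular momenta through next-to-next-to-leading order (NNLO) in the derivative expansion. The theory is Einstein gravity with Gauss--Bonnet and cubic curvature terms, for which this order was known only for equal angular momenta. The result is an elementary function, exact in both spins, and it determines the corrected mass, entropy and angular momenta. At zero temperature we obtain the six-derivative correction to the extremal mass. Its part quadratic in the Gauss--Bonnet coupling is negative for every ratio of the angular momenta. We also find a classical $\log T$ term in the near-extremal entropy, whose coefficient vanishes only when the two angular momenta have the same magnitude.
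\end{abstract}

\section{Introduction}

Higher-curvature terms in the gravitational effective action change the relations among the mass, entropy and angular momenta of a black hole. Five dimensions is the first case in which pure gravity is already corrected at four derivatives, through the Gauss--Bonnet term. It is also the first in which a black hole carries two independent angular momenta \cite{MP}. At generic finite coupling the rotating solutions are known only numerically \cite{BKKR,KKR}, so analytic results come from perturbation theory.

The leading correction to the free energy follows from the uncorrected metric by the prescription of Reall and Santos \cite{RS}. Wu and L\"u evaluated it for Myers--Perry black holes with general spins \cite{WuLu}, and Aalsma and Shiu found the shifts of the extremal mass linear in the quadratic and cubic couplings \cite{AS}. The next order is harder. Besides the term linear in the cubic coupling $\lambda$, it contains a term quadratic in the Gauss--Bonnet coupling $\alpha$, which requires the first-order metric \cite{MPL}. Laporte recently computed this order for equal angular momenta \cite{Laporte}, where the metric depends on a single variable \cite{MLL}. He left open the extension to unequal angular momenta, and asked which of the sign changes and logarithms in his result are special to equal spins.

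For unequal spins, the first-order metric was constructed as a slow-rotation series by Ma and L\"u \cite{MaLu}. Very recently Hu found it in closed form, as the neutral limit of a solution of minimal supergravity \cite{Hu}. Both papers compute the thermodynamics at first order and mention NNLO as a future application. We are not aware of any NNLO result away from equal spins, even for a single spin.

In this paper we obtain the complete NNLO free energy for two arbitrary spins below extremality, Eqs.~\eqref{G}--\eqref{C}. The main difficulty is to integrate the first-order metric against the Gauss--Bonnet tensor over a two-dimensional orbit space. We derive a representation of the metric in terms of one scalar obeying a Poisson equation, in which this integral becomes a scalar self-energy plus rational terms. The closed-form solvability of the first-order problem is the result of \cite{Hu}, and the basic scalar kernel that we use also appears there. Generating functions of the same type were used for the Kerr black hole in \cite{HLY,HPS}. Our derivation is self-contained and does not use the explicit metric of \cite{Hu}.

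The free energy reduces to that of \cite{Laporte} for equal spins. For unequal spins it has two further features at low temperature: a pole $\alpha^2/T$ and a term $\alpha^2T\log T$. The pole disappears when the angular momenta are fixed instead of the angular velocities, leaving the extremal mass \eqref{Mext}. The logarithm remains and gives the entropy \eqref{Slog}.

Section~\ref{sec:RS} recalls the NNLO action formula. Section~\ref{sec:main} contains the metric correction, the evaluation of the action, the thermodynamics and its checks. Section~\ref{sec:concl} gives our conclusions. The field equations are verified in Appendix~\ref{app:eom}, and the integrals are evaluated in Appendix~\ref{app:int}.

\section{Review of the Reall--Santos method at NNLO}\label{sec:RS}

\subsection{The action at second order}

Write the Euclidean action as $I_0+I_1+I_2+\dots$, where $I_n$ contains $2n+2$ derivatives and counts as order $\epsilon^n$. On a black hole solution it equals $\beta G$, where $\beta=1/T$ and $G(T,\Omega_i)$ is the Gibbs free energy. The result of \cite{RS,MPL} is
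\begin{equation}\label{NNLO}
 \beta G=I_0[g_{(0)}]+I_1[g_{(0)}]+\Big(I_2[g_{(0)}]+\tfrac12\,\delta I_1[g_{(1)}]\Big)+O(\epsilon^3).
\end{equation}
Here $g_{(0)}$ is the Einstein solution. The correction $g_{(1)}$ is a smooth, asymptotically flat solution of $\delta^2I_0[g_{(1)},\,\cdot\,]+\delta I_1[\,\cdot\,]=0$ that leaves $T$ and $\Omega_i$ unchanged. We denote the three orders of $G$ by $G_0$, $G_1$ and $G_2$.

Any such $g_{(1)}$ can be used. Two of them differ by a homogeneous solution $g'$ with the same boundary conditions, and then $\delta I_1[g']=-\delta^2I_0[g_{(1)},g']=0$.

\subsection{Restoring the thermodynamic sources}

Suppose that a smooth solution $\tilde g_{(1)}$ of the linearized equation shifts $T$ and $\Omega_i$. Subtracting the variation of the Einstein solution with the same shifts gives an admissible $g_{(1)}$. Along the Einstein family $I_1=\beta G_1$, so
\begin{equation}\label{restore}
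 \delta I_1[g_{(1)}]=\delta I_1[\tilde g_{(1)}]-\Big(\delta T\,\pd_T+\sum_i\delta\Omega_i\,\pd_{\Omega_i}\Big)(\beta G_1).
\end{equation}
As in \cite{Laporte}, the sources are thus restored by differentiating the first-order result.

\section{Corrections to $D=5$ Myers--Perry thermodynamics with two spins}\label{sec:main}

\subsection{Theory, background and conventions}

We use the action and normalizations of \cite{Laporte},
\begin{equation}
 I_{\rm bulk}=\frac1{16\pi G_N}\int d^5x\sqrt{-g}\,\big(R+\alpha\chi_4+\lambda\mathcal Z_3\big),\qquad \alpha=O(\epsilon),\quad\lambda=O(\epsilon^2).
\end{equation}
Here $\chi_4$ is the Gauss--Bonnet density and $\mathcal Z_3$ is the cubic quasitopological density \cite{OR,MR}. We need $\mathcal Z_3$ only on a Ricci-flat metric, where it equals $\frac12R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\kappa\lambda}R_{\kappa\lambda}{}^{\mu\nu}$. Through NNLO, arbitrary quadratic and cubic curvature invariants affect the thermodynamics only through effective values of $\alpha$ and $\lambda$ \cite{MPL,Laporte}.

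The Myers--Perry metric has mass parameter $\mu=2m$ and spins $a,b$. We take $a>b>0$ in the derivation and reach $a=b$ and $b=0$ by continuity. From the Boyer--Lindquist coordinates $(t,r,\theta,\phi,\psi)$ define
\begin{equation}
\begin{gathered}
 u=r^2,\qquad v=-a^2\cos^2\theta-b^2\sin^2\theta,\qquad \Sigma=u-v,\qquad e=u+v,\\
 V(s)=(s+a^2)(s+b^2),\qquad U(s)=V(s)-\mu s,\qquad c=a^2b^2,\qquad w=\mu-2(a^2+b^2).
\end{gathered}
\end{equation}
Without arguments, $U$ means $U(u)$ and $V$ means $V(v)$. Introduce the Killing vectors
\begin{equation}
 K(s)=V(s)\,\pd_t+a(s+b^2)\,\pd_\phi+b(s+a^2)\,\pd_\psi,\qquad \xi=\pd_t,\qquad k=K'(0).
\end{equation}
The inverse metric then takes the canonical form \cite{CLP}
\begin{equation}\label{ginv}
 g^{-1}=\frac4\Sigma\big(U\pd_u^2-V\pd_v^2\big)-\Gamma^{-1},\qquad
 \Gamma^{-1}=\frac{K(u)^2}{uU\Sigma}-\frac{K(v)^2}{vV\Sigma}+\frac{K(0)^2}{cuv}.
\end{equation}
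Products of vectors are symmetrized. Indices along the Killing directions are moved with $\Gamma$, and $\flat$, $\sharp$, $T$ denote lowering, raising and the adjoint. We also need the constant covector
\begin{equation}
 \sigma=\frac{a\,d\phi-b\,d\psi}{a^2-b^2},\qquad \sigma(K(s))=s,\qquad
 \sigma^\sharp=\frac1\Sigma\Big(\frac{K(u)}U-\frac{K(v)}V\Big).
\end{equation}

The horizon is the larger root $u=r_0^2$ of $U$. The two axes are $v=s_a=-a^2$ and $v=s_b=-b^2$, and they meet the horizon at $\Sigma_a=r_0^2+a^2$ and $\Sigma_b=r_0^2+b^2$. We use the dimensionless parameters
\begin{equation}
 q_a=\frac{a^2}{r_0^2},\qquad q_b=\frac{b^2}{r_0^2},\qquad
 \nu=\frac{\mu}{r_0^2}=(1+q_a)(1+q_b),\qquad \tau=1-q_aq_b .
\end{equation}
Nonextremal black holes have $0<\tau\le1$. Their thermodynamic sources are
\begin{equation}\label{sources}
 \kappa=2\pi T=\frac{\tau}{\nu r_0},\qquad \Omega_a=\frac a{\Sigma_a},\qquad \Omega_b=\frac b{\Sigma_b}.
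\end{equation}

The curvature is simple in the orthonormal frame $(1,\hat1,2,\hat2,0)$ along $\pd_u$, $K(u)$, $\pd_v$, $K(v)$, $K(0)$ \cite{HHOY}. With all frame vectors normalized to $+1$, the Riemann tensor acts on two-forms through the blocks
\begin{equation}
 \frac\mu{\Sigma^3}\begin{pmatrix}2e+\Sigma&4\sqrt{uv}\\4\sqrt{uv}&2e-\Sigma\end{pmatrix}\ \text{on }(1\hat1,2\hat2),\qquad
 \frac\mu{\Sigma^3}\begin{pmatrix}-e&\pm2\sqrt{uv}\\\pm2\sqrt{uv}&-e\end{pmatrix}\ \text{on }(12,\hat1\hat2),\ (1\hat2,\hat12).
\end{equation}
It has eigenvalue $-\mu/\Sigma^2$ on $10$ and $\hat10$, and $+\mu/\Sigma^2$ on $20$ and $\hat20$. Hence
\begin{equation}\label{invariants}
 \chi_4=\frac{24\mu^2(4e^2-\Sigma^2)}{\Sigma^6},\qquad \mathcal Z_3=\frac{96\mu^3e(2e^2-\Sigma^2)}{\Sigma^9}.
\end{equation}
The Gauss--Bonnet tensor $H_{\mu\nu}=2R_{\mu\rho\sigma\lambda}R_\nu{}^{\rho\sigma\lambda}-\frac12g_{\mu\nu}\chi_4$ is diagonal. Its eigenvalues on $(1,\hat1)$, $(2,\hat2)$ and $0$ are
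\begin{equation}\label{H}
 H_1=\frac{4\mu^2(4e-\Sigma)}{\Sigma^5},\qquad H_2=-\frac{4\mu^2(4e+\Sigma)}{\Sigma^5},\qquad H_0=-\frac{4\mu^2(12e^2-7\Sigma^2)}{\Sigma^6}.
\end{equation}

\subsection{Corrections to the background metric}

For a perturbation $\delta g^{\mu\nu}=\alpha\gamma^{\mu\nu}$, the first-order field equation is
\begin{equation}\label{lin}
 \delta R_{\mu\nu}=-\alpha\big(H_{\mu\nu}+\tfrac16g_{\mu\nu}\chi_4\big).
\end{equation}
We solve it in terms of the regular, decaying solution $f$ of
\begin{equation}\label{poisson}
 Lf=-4\fs,\qquad L=\pd_uU\pd_u-\pd_vV\pd_v,\qquad \fs=\frac{3\mu}{\Sigma^4}+\frac2{\Sigma^3}.
\end{equation}
The operator $L$ is $\Sigma/4$ times the scalar wave operator, and $f$ is given explicitly in \eqref{Phi}. Set
\begin{equation}
 h=-\frac{2\mu}{\Sigma^2}-\frac4\Sigma,\qquad \rho=\frac{6\mu}{\Sigma^3}+\frac4{\Sigma^2},\qquad \varpi=\frac{uV-vU}{\Sigma},
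\end{equation}
and define two dual potentials $f_1,f_2$ by
\begin{equation}\label{dual}
 \pd_vf_1=-U\pd_uf,\qquad \pd_uf_2=-V\pd_vf,\qquad f_1-f_2=h,\qquad f_1\big|_{u=r_0^2}=0 .
\end{equation}
Their integrability condition is $Lf=-\pd_u\pd_vh$, which is \eqref{poisson}. The solution of \eqref{lin} is
\begin{equation}\label{gamma}
 \gamma^\mu{}_\nu=\big[\diag(F_1,F_2)\oplus\cA\big]^\mu{}_\nu-\tfrac13(\tr\cA)\,\delta^\mu_\nu .
\end{equation}
The first block acts on $(\pd_u,\pd_v)$, and $\cA$ acts on the Killing directions:
\begin{align}
 F_1&=\varpi f+f_1+u\rho,\qquad F_2=\varpi f+f_2+v\rho,\label{F}\\
 \cA&=f\big(k^2+UV(\sigma^\sharp)^2\big)+\frac{2k}\Sigma\Big(\frac{f_1K(u)}U-\frac{f_2K(v)}V\Big)
 +\frac\rho\Sigma\Big(\frac{K(u)^2}U-\frac{K(v)^2}V\Big)-\frac{8w}{\mu^2}\,\xi^2 .\label{A}
\end{align}
All components of \eqref{lin} are verified in Appendix~\ref{app:eom}. The trace of $\cA$ is
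\begin{equation}\label{trA}
 \tr\cA=Z+\frac{8\mu e}{\Sigma^3}+\frac{8e}{\Sigma^2}+\frac{8w}{\mu\Sigma}-\frac{8w}{\mu^2},\qquad
 Z=\Big(2c-2uv+\frac{we-\mu\Sigma}2\Big)f+f_1+f_2 ,
\end{equation}
and Eqs.~\eqref{poisson} and \eqref{dual} imply
\begin{equation}\label{LZ}
 LZ=-16c\,\fs+\frac{8\mu^2}{\Sigma^3}.
\end{equation}

\subsection{Regularity and fixed thermodynamic sources}

We set $r_0=1$ in all intermediate steps, so that $\mu=\nu$. Smoothness at a zero of $U$ or $V$ is controlled by the pole of $\Gamma^{-1}$ there. The residue, measured relative to the coefficient of $U\pd_u^2$ or $V\pd_v^2$, is the square of the normalized Killing vector that degenerates; see, for example, \cite{Harmark}.

At the horizon $f_1=0$. The only pole of \eqref{A} there is $(\varpi f+u\rho)K(u)^2/(uU\Sigma)$, and its coefficient equals $F_1$. The horizon is therefore smooth, and its normalized generator is unchanged.

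On each axis, \eqref{dual} shows that $f_2$ is constant, with the value
\begin{equation}
 \eta_j=-h(\Sigma_j)=\frac{2\mu}{\Sigma_j^2}+\frac4{\Sigma_j},\qquad j=a,b .
\end{equation}
Comparing the pole of \eqref{A} with $F_2$, we see that the axis is smooth once its generator $K(s_j)$ is replaced by $(1+\alpha X)K(s_j)$. Here $X$ is the constant linear map
\begin{equation}\label{X}
 XK(1)=0,\qquad XK(s_j)=\eta_j\big(s_jk-\tfrac12K(s_j)\big).
\end{equation}
After this linear change of the Killing coordinates, the perturbation is $\gamma-X-X^T$, which is smooth on the background manifold.

At large $u$ we have $f=m_0/u+O(u^{-2})$ with constant $m_0$. By \eqref{dual}, $f_1$ and $f_2$ tend to the linear function of $v$ with slope $m_0$ and values $\eta_j$ on the axes. Thus $Z\to Z_\infty=\eta_a+\eta_b$, and both $F_1$ and $F_2$ tend to the constant $\eta_j-m_0s_j$. Up to a multiple of $\xi^2$, partial fractions in $v$ give
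\begin{equation}
 \cA=\frac1u\sum_j\frac{m_0K(s_j)^2-2\eta_j\,k\,K(s_j)}{V'(s_j)\,(v-s_j)}+O(u^{-2}).
\end{equation}
This is the change of the flat metric under \eqref{X} and a constant rescaling of $u$. The solution is therefore asymptotically flat. From $\gamma(\xi,\xi)$ at infinity, its unit time translation is $(1+\alpha y)\xi$ with
\begin{equation}
 y=-\frac{8w}{3\mu^2}-\frac{Z_\infty}6 .
\end{equation}

To find the shifts of the sources, expand the unchanged generator $(\xi+\Omega_a\pd_\phi+\Omega_b\pd_\psi)/\kappa$ in the corrected time translation and rotations. Per unit $\alpha$, this gives
\begin{equation}\label{shifts}
 \delta\log\kappa=y-(a^2+b^2)Y_1,\qquad \delta\log\frac{\Omega_j}\kappa=\frac{\eta_j}2+\Sigma_jY_1,\qquad
 Y_n=\frac{s_a^n\eta_a/\Sigma_a-s_b^n\eta_b/\Sigma_b}{a^2-b^2}.
\end{equation}

\subsection{Evaluation of the Euclidean action}

The integral of a scalar $\mathcal O$ over the exterior is $\pi^2\beta\langle\Sigma\mathcal O\rangle$, where
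\begin{equation}
 \langle\,\cdot\,\rangle=\frac1{a^2-b^2}\int_1^\infty du\int_{-a^2}^{-b^2}dv\,(\,\cdot\,).
\end{equation}
From \eqref{invariants}, the first-order term is
\begin{equation}
 G_1=-\frac{\pi\alpha}{16G_N}\cK,\qquad \cK=\langle\Sigma\chi_4\rangle=4\Big(\nu-8+8\tau+\frac{8\tau^2}\nu\Big),
\end{equation}
as found in \cite{WuLu}. Likewise, the cubic term is $-\pi\lambda\langle\Sigma\mathcal Z_3\rangle/(16G_N)$.

For a smooth perturbation, $\delta(\sqrt g\chi_4)=\sqrt g\,H_{\mu\nu}\delta g^{\mu\nu}$ up to a divergence. The corresponding current decays as $r^{-5}$ and gives no surface term. Applying \eqref{NNLO} and \eqref{restore} to $\gamma-X-X^T$, the $\alpha^2$ term of $G$ is $-\pi\alpha^2\mathcal W/(32G_N)$, with
\begin{equation}\label{W}
 \mathcal W=\langle\Sigma H_{\mu\nu}\gamma^{\mu\nu}\rangle-\Big(2\langle\Sigma\tr HX\rangle+\delta\cK-\cK\,\delta\log\kappa\Big).
\end{equation}
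Here $\delta\cK$ is the variation of $\cK$ under \eqref{shifts}.

When \eqref{H} is contracted with \eqref{gamma}, the dual potentials enter only through $h$ and $Z$:
\begin{align}
 \Sigma H_{\mu\nu}\gamma^{\mu\nu}={}&-\frac{12\mu^2Z}{\Sigma^3}-\mu^2f\Big(\frac{128ce^2}{\Sigma^5}+\frac{2\mu e^2}{\Sigma^4}-\frac{2we}{\Sigma^3}\Big)+\mathcal R,\label{density}\\
 \mathcal R={}&8\mu^2\Big(\frac{16\mu e^3}{\Sigma^8}+\frac{16e^3}{\Sigma^7}+\frac{5\mu e}{\Sigma^6}-\frac{10e}{\Sigma^5}\Big)
 +64w\Big(\frac{2\mu e^2}{\Sigma^6}-\frac{4e^2-2we-16c}{\Sigma^5}-\frac\mu{\Sigma^4}+\frac1{\Sigma^3}\Big).\nonumber
\end{align}
Let $(\varphi,\varphi')=-\langle\varphi L^{-1}\varphi'\rangle$, where $L^{-1}$ gives the regular, decaying solution. Appendix~\ref{app:red} reduces the integral of \eqref{density} to
\begin{equation}\label{reduced}
 \langle\Sigma H_{\mu\nu}\gamma^{\mu\nu}\rangle=\frac{256}3(\ft,\ft)+\langle\mathcal R-4f_*\fs\rangle-\frac{16}3\nu Z_\infty+\frac23\nu^2Y_0,\qquad
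 \ft=2c\,\fs-\frac{\mu^2}{\Sigma^3},
\end{equation}
where $f_*$ is the rational function \eqref{fstar}. The self-energy $(\ft,\ft)$ is computed in Appendix~\ref{app:self}. All other terms in \eqref{W} are rational and are summed in Appendix~\ref{app:rat}.

Adding the Einstein term and restoring $r_0$, we obtain our main result,
\begin{equation}\label{G}
 G=\frac1{G_N}\left[\frac{\pi r_0^2\nu}8-\frac{\pi\alpha}4\Big(\nu-8+8\tau+\frac{8\tau^2}\nu\Big)+\frac{\alpha^2\mathcal B+\lambda\,\mathcal C}{r_0^2}\right]+O(\epsilon^3).
\end{equation}
The parameters $(r_0,q_a,q_b)$ label the physical $T,\Omega_a,\Omega_b$ through \eqref{sources}. The coefficient of $\alpha^2$ is
\begin{equation}\label{B}
 \frac{\mathcal B}\pi=-\frac{\nu(\nu-4)}{2\tau}+\frac{\mathcal P}{315}
 -\frac{8\nu^3}3\,\frac{P(r_0^2\Omega_b^2)\,\Lambda(z_a)-P(r_0^2\Omega_a^2)\,\Lambda(z_b)}{q_a-q_b},
\end{equation}
where $z_j=1-\tau/(1+q_j)$ and
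\begin{align}
 P(x)={}&\frac1{12}-\frac x2+\frac{4x^2}5,\qquad
 \Lambda(z)=-\frac{\log(1-z)+z+z^2/2}{z^3}=\sum_{n\ge0}\frac{z^n}{n+3},\\
 \mathcal P={}&24\nu^2-(1562-872\tau)\nu+4120-7704\tau+3867\tau^2\nonumber\\
 &+(6336-11752\tau+6654\tau^2)\frac\tau\nu-(5760-5040\tau)\frac{\tau^3}{\nu^2}+1440\frac{\tau^5}{\nu^3}.
\end{align}
The coefficient of $\lambda$ is
\begin{align}\label{C}
 \mathcal C=-\frac\pi{14}\Big[&\nu^2-(19-20\tau)\nu+48-132\tau+85\tau^2\nonumber\\
 &+(96-240\tau+146\tau^2)\frac\tau\nu-(128-112\tau)\frac{\tau^3}{\nu^2}+32\frac{\tau^5}{\nu^3}\Big].
\end{align}
The last numerator in \eqref{B} is odd under $a\leftrightarrow b$, and $0\le z_j<1$. The coefficients are therefore analytic on the whole nonextremal family, including $a=b$ and $b=0$.

\subsection{Mass, entropy and angular momenta}

The relations \eqref{sources} can be inverted explicitly. With $t_\pm=(\Omega_a\pm\Omega_b)/\kappa$ and $\zeta_\pm=\sqrt{1+t_\pm^2}$, we have
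\begin{equation}\label{invert}
 r_0=\frac1{\kappa\zeta_+\zeta_-},\qquad \nu=\frac{4\zeta_+^2\zeta_-^2}{(\zeta_++\zeta_-)^2},\qquad \tau=\frac{4\zeta_+\zeta_-}{(\zeta_++\zeta_-)^2}.
\end{equation}
Conversely, $\zeta_\pm=\sqrt\nu/(1\mp\omega)$ with $\omega=ab/r_0^2$. At fixed temperature,
\begin{equation}
 \mathcal D_\pm\equiv\zeta_\pm\pd_{\zeta_\pm}=(1\mp\omega)\,\nu\pd_\nu\mp\omega\,\tau\pd_\tau-r_0\pd_{r_0}.
\end{equation}
The first law and dimensional analysis then give, through NNLO,
\begin{equation}
 M=3G_0+G_1-G_2,\qquad J_a\pm J_b=-\frac{2(a\pm b)}{1\pm\omega}\,\mathcal D_\pm G,\qquad TS=M-G-\sum_j\Omega_jJ_j .
\end{equation}

A change of ensemble adds a term quadratic in the first-order correction. Let $g_\pm=\mathcal D_\pm G_1$. The free energy $\mathcal F(T,J_a,J_b)$ is the extremum of $G+\sum_j\Omega_jJ_j$ over the angular velocities. Its extra term is $-\frac12\pd G_1\cdot(\pd^2G_0)^{-1}\cdot\pd G_1$. Since $G_0=\pi/[2G_N\kappa^2(\zeta_++\zeta_-)^2]$, the Hessian is diagonal up to a term of rank one, and we find
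\begin{equation}\label{canonical}
 \mathcal F=\mathcal F_0+G_1+G_2+\frac1{2G_0}\left[\sum_\pm\frac{t_\pm^2g_\pm^2}{1\pm\omega}+\frac{3\big(\sum_\pm t_\pm^2g_\pm\big)^2}{2-3\sum_\pm(1\pm\omega)t_\pm^2}\right].
\end{equation}
The right-hand side is evaluated on the Myers--Perry solution with the same $T,J_a,J_b$.

At fixed $M,J_a,J_b$, the extra term is half the Hessian of the Einstein entropy $S_0(M,J_a,J_b)$, evaluated on the first-order shifts of the charges. This gives
\begin{equation}\label{micro}
 \Delta S\big|_{M,J_j}=-\beta(G_1+G_2)+\frac\beta{2G_0}\left[\frac{G_1^2}6-\sum_\pm(1\pm\omega)\,t_\pm^2\Big(\frac{g_\pm}{1\pm\omega}+\frac{G_1}2\Big)^2\right],
\end{equation}
now evaluated on the Myers--Perry solution with the same charges.

\subsection{The low-temperature limit}

We take $T\to0$ at fixed $J_a,J_b>0$, order by order in the couplings. In this limit $\tau\to0$, $r_0^2\Omega_j^2\to1/\nu$, and
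\begin{equation}\label{extpar}
 \nu\to\frac{(J_a+J_b)^2}{J_aJ_b}\ge4,\qquad \nu r_0^2\to\Big[\frac{4G_N}\pi(J_a+J_b)\Big]^{2/3}.
\end{equation}
The first term of \eqref{B} thus has a pole unless $J_a=J_b$. It is the second-order counterpart of the divergences of the grand canonical $\Delta J_j$ and $\Delta S$ noted in \cite{WuLu}.

The pole cancels in \eqref{canonical}. Put $\omega=1-x$, so that $\tau=x(2-x)$. Up to $O(x^2)$,
\begin{equation}
 g_+=-\frac{\pi\alpha}{4G_N}(\nu-16)x,\qquad g_-=-\frac{\pi\alpha}{4G_N}\big[2\nu+(16-\nu)x\big].
\end{equation}
The last term of \eqref{canonical} is then
\begin{equation}\label{legendre}
 \frac{\pi\alpha^2}{4G_Nr_0^2}\Big[\frac{\nu(\nu-4)}x+20\nu-64+O(x)\Big].
\end{equation}
We add this to $G_2$ and use $\Lambda(z_a)-\Lambda(z_b)\to\log(J_a/J_b)$. The limit of $\mathcal F$ is the extremal mass,
\begin{align}\label{Mext}
 G_NM_{\rm ext}={}&\frac{3\pi\nu r_0^2}8-\frac{\pi\alpha}4(\nu-8)-\frac{\pi\lambda}{14r_0^2}(\nu-3)(\nu-16)\nonumber\\
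 &-\frac{\pi\alpha^2}{r_0^2}\left[\frac{123\nu^2-1364\nu+7360}{2520}+\frac{2(5\nu^2-30\nu+48)}{45}\,\frac{J_a+J_b}{J_a-J_b}\log\frac{J_a}{J_b}\right],
\end{align}
with $\nu$ and $r_0$ given by \eqref{extpar}. The terms linear in $\alpha$ and $\lambda$ agree with \cite{AS}, and the second line is new. Both quadratic polynomials in it have negative discriminant. Hence the $\alpha^2$ correction lowers the extremal mass for every ratio $J_a/J_b$.

The only term of \eqref{canonical} that is not analytic at $T=0$ comes from the $\log\tau$ in $\Lambda(z_j)$. Let $x_j=r_0^2\Omega_j^2$, so that $z_j=\nu x_j$ and $x_a-x_b=\tau(q_a-q_b)/\nu^2$. The coefficient of $\log\tau$ in $\mathcal B$ is
\begin{equation}
 \frac{8\pi\tau}{3\nu^2}\,\frac{x_a^{-3}P(x_b)-x_b^{-3}P(x_a)}{x_a-x_b}=-\frac{2\pi}3(\nu-4)^2\,\tau+O(\tau^2),
\end{equation}
because the divided difference equals $-(1-4x_a)^2/(4x_a^4)$ at $x_b=x_a$. From $S=-\pd_T\mathcal F$ we obtain
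\begin{equation}\label{Slog}
 S(T,J_a,J_b)=\frac{4\pi^2\alpha^2}{3G_Nr_0}\,\frac{(J_a+J_b)^2(J_a-J_b)^4}{(J_aJ_b)^3}\,\log(r_0T)+\text{terms finite as }T\to0 .
\end{equation}
For unequal angular momenta, the NNLO mass therefore has a zero-temperature limit, while the NNLO entropy does not. This logarithm is classical, as the factor $1/G_N$ shows, and is distinct from the one-loop $\log T$ corrections studied for example in \cite{BGS}.

\subsection{Thermodynamic properties and consistency checks}

For equal spins, $q_a=q_b=q$, we have $\nu=(1+q)^2$, $\tau=1-q^2$ and $z_j=q$. After multiplication by $630(1+q)$, the three terms of \eqref{B} become, in order,
\begin{align*}
 &945+2205q+1575q^2+315q^3,\\
 &3150-15890q+5824q^2-200q^3+210q^4-70q^5,\\
 &-\frac{420}{q^3}+\frac{1050}{q^2}+\frac{70}q-2310+966q+1022q^2-1134q^3-210q^4+70q^5\\
 &\hspace{5cm}-\frac{420(1-q)^5(1+q)^2}{q^4}\log(1-q).
\end{align*}
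Their sum gives
\begin{align}
 \mathcal B=\frac{\pi}{630q^4(1+q)}\big[&-420q+1050q^2+70q^3+1785q^4-12719q^5+8421q^6\nonumber\\
 &-1019q^7-420(1-q)^5(1+q)^2\log(1-q)\big].
\end{align}
This is exactly the function obtained in \cite{Laporte} from the radial equations. Eq.~\eqref{C} becomes $-3\pi(7-35q+21q^2-q^3)/[14(1+q)]$, which also agrees. The static values $\mathcal B=6\pi$ and $\mathcal C=-3\pi/2$ are those of the exact solution \cite{MR}.

The cancellation of the pole tests the result at unequal spins. Eq.~\eqref{legendre} uses only $G_0$ and $G_1$, whereas the pole of \eqref{B} comes from the regularity conditions of the corrected metric. The two residues cancel for every $\nu$.

For a single spin, $\tau=1$ and $\nu=1+q_a$. The first-order correction is $G_1=-\pi\alpha(\nu+8/\nu)/(4G_N)$, and
\begin{align}
 \frac{\mathcal B}\pi&=-\frac{89\nu^2}{210}-\frac{40\nu}{63}+\frac{169}{105}+\frac{338}{105\nu}-\frac{16}{7\nu^2}+\frac{32}{7\nu^3}
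 -\frac{2\nu^3}{9(\nu-1)}\Big[\Lambda\Big(1-\frac1\nu\Big)-\frac13\Big],\\
 \mathcal C&=-\frac\pi{14}\Big[\nu^2+\nu+1+\frac{2(\nu-4)^2}{\nu^3}\Big].
\end{align}
At fixed $T$ and $\Omega_a$, the mass corrections linear in $\alpha$ and $\lambda$ keep their static signs for all values of the spin. In contrast, both change sign along the equal-spin family \cite{Laporte}. The coefficient $\mathcal B$ still contains a logarithm and still changes sign. It equals $6\pi$ at $q_a=0$ and $\pi(\frac{1840}{189}-\frac{128}9\log2)<0$ at $q_a=1$.

\section{Conclusions}\label{sec:concl}

We have obtained the six-derivative thermodynamics of the general five-dimensional Myers--Perry black hole in closed form. This extends the equal-spin result of \cite{Laporte} to the whole nonextremal family. Classical logarithms occur for generic spins, while the sign changes of the terms linear in $\alpha$ and $\lambda$ do not occur for a single spin.

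Equal spins are exceptional near extremality. For all other ratios of two nonzero spins, the Gibbs potential has an $\alpha^2/T$ pole, and the entropy at fixed angular momenta has an $\alpha^2\log T$ term. It is natural to associate the latter with the logarithmic divergence of the first-order metric at the extremal horizon reported in \cite{Hu}, although we have not derived this connection. Our limits are taken order by order in the couplings. They do not determine what happens at exponentially low temperatures, where the logarithms would have to be resummed.

That resummation is one open problem. Another is the NNLO thermodynamics of the charged solution of \cite{Hu}. Since it is built from a scalar kernel of the same type, the integrals of Appendix~\ref{app:int} may be useful there.

\appendix

\section{First-order field equations}\label{app:eom}

\subsection{The linearized equations}

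Subscripts $u,v$ on scalar functions denote partial derivatives. Let $m,n$ run over $u,v$, and set $\cJ_m=(\pd_m\Gamma^{-1})\Gamma$ and $l=\frac12\log|\det\Gamma|$. For a block-diagonal metric depending only on $u$ and $v$,
\begin{equation}
 R^i{}_j=\frac1{2\sqrt{-g}}\,\pd_m\big(\sqrt{-g}\,g^{mn}\cJ_n\big)^i{}_j,\qquad
 R_{mn}=R^{(2)}_{mn}-\nabla_m\nabla_nl-\tfrac14\tr(\cJ_m\cJ_n),
\end{equation}
and the mixed components vanish. On the background, $\sqrt{-g}\propto\Sigma$ and $\det\Gamma\propto UV$. The perturbation \eqref{gamma} leaves $l$ unchanged, and $\delta\cJ_m=(\pd_m\cA)^T-\frac13\pd_m\tr\cA$. Define
\begin{equation}
\begin{gathered}
 F=\frac{F_1+F_2}2,\qquad p=\frac{F_1-F_2}2=\frac{2\mu}{\Sigma^2},\qquad T_{mn}=\tr(\cJ_m\pd_n\cA),\\
 \cE=\pd_u\big[U(\pd_u\cA)^T+pU\cJ_u\big]-\pd_v\big[V(\pd_v\cA)^T-pV\cJ_v\big].
\end{gathered}
\end{equation}
The components $R^i{}_j$, $R^u{}_u-R^v{}_v$ and $R_{uv}$ of \eqref{lin} are
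\begin{gather}
 \cE-\tfrac13L\tr\cA=\frac{4\mu^2}{\Sigma^3}+\frac{16\mu^2}{\Sigma^5}\diag(-eu,-ev,4uv),\label{E1}\\
 U'F_u+V'F_v+UT_{uu}+VT_{vv}+\frac p\Sigma\Big(w-2e-\frac{\mu e}\Sigma\Big)=\frac{16\mu^2e}{\Sigma^4},\label{E2}\\
 VU'\pd_vF_1+UV'\pd_uF_2+UV(T_{uv}+T_{vu})=0 .\label{E3}
\end{gather}
Once these hold, the Bianchi identity says that the error in $R^u{}_u+R^v{}_v$, multiplied by $\pd_ml$, vanishes. The remaining component therefore follows.

We use the orthogonal basis $E_A$ with norms $Q_A=\Gamma(E_A,E_A)$,
\begin{equation}
 (E_1,E_2,E_0)=\Big(\frac{K(u)}{u\Sigma},-\frac{K(v)}{v\Sigma},\frac{K(0)}{uv}\Big),\qquad
 (Q_1,Q_2,Q_0)=\Big(\frac U{u\Sigma},-\frac V{v\Sigma},\frac c{uv}\Big).
\end{equation}
In it, $\xi=E_1+E_2+E_0$ and $k=-(vE_1+uE_2+eE_0)$. The norms satisfy
\begin{equation}\label{Qid}
 \sum_AQ_A=1-\frac\mu\Sigma,\qquad Q_1-Q_2=\frac{e-w+eQ_0}\Sigma,\qquad vQ_1+uQ_2+eQ_0=\frac w2-\frac{\mu e}{2\Sigma}.
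\end{equation}
For $i=2,0$, let $\varrho_2=1/\Sigma$ and $\varrho_0=1/u$. Lagrange interpolation of $K(s)$ gives the derivatives of the basis and of its dual $E^A$,
\begin{equation}\label{rules}
 \pd_uE_i=-\varrho_iE_i,\qquad \pd_uE_1=\sum_i\varrho_iE_i,\qquad \pd_uE^1=0,\qquad \pd_uE^i=\varrho_i(E^i-E^1).
\end{equation}
The $v$-derivatives follow from the exchange $u\leftrightarrow v$, $U\leftrightarrow V$, $1\leftrightarrow2$. Under it $\mu$, $h$, $p$ and $\cE$ change sign, while $w$ is invariant. We write
\[
 \cE=\sum_A\cE_A\,E_A\otimes E^A+\sum_{A\ne B}\cE_{AB}\,E_A\otimes E_B^\flat ,
\]
which is self-adjoint by the background equations. We will also use
\begin{equation}\label{Lid}
\begin{gathered}
 L\frac1\Sigma=-\frac{\mu e}{\Sigma^3},\qquad L\frac1{\Sigma^2}=-\frac{3\mu e}{\Sigma^4}+\frac{2e-w}{\Sigma^3},\qquad
 L\frac e{\Sigma^2}=-\frac{3\mu e^2}{\Sigma^4}+\frac{we-8c}{\Sigma^3}+\frac\mu{\Sigma^2},\\
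 L\frac e{\Sigma^3}=-\frac{6\mu e^2}{\Sigma^5}+\frac{3e^2-12c}{\Sigma^4}+\frac{2\mu}{\Sigma^3}-\frac1{\Sigma^2}.
\end{gathered}
\end{equation}

\subsection{Cancellation of the scalar potential}

The rules \eqref{rules} give the background identity
\begin{equation}\label{key}
 \cJ_uk=\pd_v(V\sigma^\sharp)=\xi+\Big(\frac{\mu u}{\Sigma^2}-1\Big)\frac{E_1}{Q_1},
\end{equation}
and likewise $\cJ_vk=\pd_u(U\sigma^\sharp)$. Define $\cM=k\otimes k^\flat+UV\sigma^\sharp\otimes\sigma$ and the constant matrix $\cN=k\otimes\sigma$. The identity implies
\begin{equation}
 (\pd_u\cM)^T=-\pd_v(V\cN^T),\qquad (\pd_v\cM)^T=-\pd_u(U\cN^T).
\end{equation}

Put $\tilde f=(f_1+f_2)/2$. Up to rational terms, \eqref{F} and \eqref{A} are $F_1=F_2=\varpi f+\tilde f$ and $\cA'=f\cM+\tilde f(\cN+\cN^T)$. With $j_1=\tilde f_u+Vf_v$ and $j_2=\tilde f_v+Uf_u$, we find
\begin{equation}
 U(\pd_u\cA')^T=-\pd_v\big(\tilde f\cM+UVf\cN^T\big)+(U\tilde f_u-U'\tilde f)\,\cN+j_2\cM+Uj_1\cN^T .
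\end{equation}
The total derivative cancels against its partner in the $v$ term of $\cE$. Since $U''=V''$, the contribution of $\cA'$ to $\cE$ is
\begin{equation}\label{Ehom}
 (U\pd_uj_1-V\pd_vj_2)\,\cN+\pd_u\big(j_2\cM+Uj_1\cN^T\big)-\pd_v\big(j_1\cM+Vj_2\cN^T\big).
\end{equation}

Eq.~\eqref{key} also gives $\tr(\cJ_u\cN)=\varpi_v/U$ and $\tr(\cJ_u\cM)=V'+2\varpi_u-\varpi U'/U$. Moreover, $\tr(\cJ_m\pd_n\cN^T)=\tr(\cJ_m[\cJ_n,\cN^T])$ is antisymmetric in $m,n$. The contributions to \eqref{E2} and \eqref{E3} are therefore, respectively,
\begin{equation}
 (U'+2\varpi_v)j_1+(V'+2\varpi_u)j_2,\qquad U(V'+2\varpi_u)j_1+V(U'+2\varpi_v)j_2 .
\end{equation}
By \eqref{dual}, $j_1=h_u/2$ and $j_2=-h_v/2$. Thus $f$ drops out of all the field equations. The trace of \eqref{Ehom} is \eqref{LZ}.

\subsection{The rational terms}

For an arbitrary function $h$, the terms of \eqref{F} and \eqref{A} containing $f,f_1,f_2$ thus contribute a differential operator acting on $h$. By \eqref{Ehom}, its only mixed derivative is $-\cM h_{uv}$. The other coefficients are found by applying \eqref{rules} to the case $f=f_2=0$, $f_1=h(u)$, and using the exchange symmetry. The result is
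\begin{align}
 \cE_{10}&=-ue\,h_{uu}-ve\,h_{uv}+\frac{e(2v-u)h_u+2v^2h_v+uh}\Sigma,\nonumber\\
 \cE_{12}&=h-(u\pd_u+v\pd_v)^2h,\qquad \cE_0=-Q_0\big[e^2h_{uv}+2e(h_u+h_v)\big],\nonumber\\
 \cE_1&=2Q_1\Big[\frac{(ve-u^2)h_u+v^2h_v+uh}\Sigma-uv\,h_{uu}\Big]-(v^2Q_1-uvQ_2)h_{uv}\nonumber\\
 &\qquad+2u\Big(1-\frac{\mu u}{\Sigma^2}\Big)\Big(h_u-\frac h\Sigma\Big).
\end{align}
The $\rho$ term of $\cA$ is the diagonal matrix $\rho\diag(u,v,0)$, and \eqref{rules} applies to it directly. For powers of $\Sigma$, the two contributions are
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
 & h=\Sigma^{-n} & \rho=\Sigma^{-n-1}\\\hline
 \cE_{10} & -\dfrac{(n+1)[(n-1)u+nv]}{\Sigma^{n+1}} & -\dfrac{(n-1)u+2v}{\Sigma^{n+1}}\\
 \cE_{12} & (1-n^2)\,\Sigma^{-n} & (1-n)\,\Sigma^{-n}\\
 \cE_0 & n(n+1)\,e^2Q_0\,\Sigma^{-n-2} & 2Q_0\,\Sigma^{-n}\\
 \cE_1-\cE_2 & \dfrac{n+1}{\Sigma^{n+1}}\Big[(2u-nv)Q_1+(2v-nu)Q_2-2e+\dfrac{2\mu e}\Sigma\Big] & L\Sigma^{-n}-\dfrac{2(vQ_1+uQ_2)}{\Sigma^{n+1}}
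\end{array}
\]
In our solution the two columns have weights $(-2\mu,6\mu)$ for $n=2$ and $(-4,4)$ for $n=1$. The explicit $p$ terms in $\cE$ are diagonal, with $\cE_0=-4\mu^2/\Sigma^3$ and $\cE_1=-\cE_2=4\mu^2e/\Sigma^4$. The $\xi^2$ term gives $-8w\diag(u,v,0)/\Sigma^3$.

The components $\cE_{10}$ and $\cE_{12}$ cancel for each $n$, and $\cE_{20}$ vanishes by the exchange symmetry. Using \eqref{Qid} and \eqref{Lid}, the diagonal components sum to
\begin{equation}
 \cE_1-\cE_2=-\frac{16\mu^2e}{\Sigma^4},\qquad \cE_0=-16c\,\fs-\frac{4\mu^2}{\Sigma^3},\qquad \tr\cE=L\tr\cA-\frac{4\mu^2}{\Sigma^3}.
\end{equation}
Eqs.~\eqref{trA}, \eqref{LZ} and \eqref{Lid} give $L\tr\cA=-48c\,\fs-48\mu^2e^2/\Sigma^5+24\mu^2/\Sigma^3$. This establishes \eqref{E1}.

In \eqref{E2}, the $h$, $\rho$ and $\xi^2$ terms contribute
\begin{equation}
 h'\Big(e-\frac{3w}2+\frac{\mu e}\Sigma\Big)+\frac h\Sigma\Big(w-\frac{\mu e}\Sigma\Big),\qquad
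 (\Sigma\rho)'\Big(e-\frac w2-\frac{\mu e}\Sigma\Big),\qquad \frac{8w}{\Sigma^2},
\end{equation}
where the primes denote $d/d\Sigma$. Together with the explicit $p$ term, these sum to $16\mu^2e/\Sigma^4$. In \eqref{E3} the same three terms contribute $2UV(h_u+h_v)/\Sigma$, $2UV(\rho_u+\rho_v)$ and $0$. These vanish because $h$ and $\rho$ depend only on $\Sigma$. This completes the verification of \eqref{lin}.

\section{Integration of the Gauss--Bonnet variation}\label{app:int}

With $r_0=1$ we have $\mu=\nu=\Sigma_a\Sigma_b$, $\Sigma_a+\Sigma_b=\nu+\tau$, $c=1-\tau$ and $w=4-2\tau-\nu$. All rational integrals follow from
\begin{equation}\label{moments}
 \Big\langle\frac{e^j}{\Sigma^n}\Big\rangle=\frac1{\Sigma_a-\Sigma_b}\int_{\Sigma_b}^{\Sigma_a}dx\int_x^\infty d\Sigma\,\frac{(\Sigma+2-2x)^j}{\Sigma^n}.
\end{equation}
For example, $\langle\Sigma^{-3}\rangle=1/(2\nu)$. Applied to \eqref{invariants}, this formula gives $\cK$ and $\mathcal C$.

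\subsection{Reduction to a self-energy}\label{app:red}

The operator $L$ is symmetric on regular functions that decay as $1/u$, because $U$ and $V$ vanish on the horizon and on the axes. By \eqref{Lid}, the coefficient of $f$ in \eqref{density} equals
\begin{equation}\label{fstar}
\begin{gathered}
 Lf_*+\frac{256}3c^2\fs-\frac{112c\mu^2}{3\Sigma^3}-\frac{2\mu^3}{3\Sigma^2},\\
 f_*=\frac{64c\mu e}{3\Sigma^3}+\frac{(64c+2\mu^2)e}{3\Sigma^2}+\frac{w(64c-4\mu^2)}{3\mu\Sigma}.
\end{gathered}
\end{equation}
Eq.~\eqref{LZ} gives $Z=Z_\infty+4cf+8\mu^2L^{-1}\Sigma^{-3}$, and so
\begin{equation}\label{Z1}
 \langle Z\Sigma^{-3}\rangle=\frac{Z_\infty}{2\nu}+4c\langle f\Sigma^{-3}\rangle-8\mu^2(\Sigma^{-3},\Sigma^{-3}).
\end{equation}

The same integral can be computed from the definition \eqref{trA}. In the term $2\langle\tilde f\Sigma^{-3}\rangle$, write $\Sigma^{-3}=\frac14(\pd_v-\pd_u)\Sigma^{-2}$, integrate by parts and use \eqref{dual}. The boundary values are $\tilde f=-h/2$ on the horizon and $\tilde f=\eta_j+h/2$ on the axes. The boundary terms in $h$ cancel, and those in $\eta_j$ give $-Y_0/2$. After a second integration by parts,
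\begin{equation}\label{Z2}
 \langle Z\Sigma^{-3}\rangle=4c\langle f\Sigma^{-3}\rangle-\frac\mu2\langle f\Sigma^{-2}\rangle-\frac{Y_0}2 .
\end{equation}
Comparing \eqref{Z1} and \eqref{Z2} gives
\begin{equation}
 \mu\langle f\Sigma^{-2}\rangle=16\mu^2(\Sigma^{-3},\Sigma^{-3})-Y_0-\frac{Z_\infty}\nu .
\end{equation}
We insert this, \eqref{fstar} and \eqref{Z1} into \eqref{density} and use $\langle f\varphi\rangle=4(\fs,\varphi)$. The nonlocal terms form the square $\frac{256}3(\ft,\ft)$, which proves \eqref{reduced}.

\subsection{The self-energy}\label{app:self}

Let $\ell_1=(u-1)/\tau$, $\ell_2=-(v+b^2)/(a^2-b^2)$ and $\ell_3=1-\ell_2$. Any linear function $\ell=\sum_ic_i\ell_i$ satisfies
\begin{equation}\label{Lell}
 L\frac1\ell=\frac{2\sum_ic_i^2\ell_i}{\ell^3}-\frac{\sum_ic_i}{\ell^2}.
\end{equation}
The choice $c_i=(\tau,\Sigma_a+n,\Sigma_b+n)$ gives $\ell=\Sigma+n$. For these coefficients define
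\begin{equation}\label{Phi}
 \Phi_n=\int_0^\infty\frac{dx}{\ell(x)\prod_i(1+xc_i)},\qquad \ell(x)=\sum_i\frac{c_i\ell_i}{1+xc_i},\qquad
 f=\big(2\mu\,\pd_n^2-4\pd_n\big)\Phi_n\Big|_{n=0}.
\end{equation}
By \eqref{Lell}, $L$ maps the integrand to $\pd_x[\ell(x)^{-2}\prod_i(1+xc_i)^{-1}]$. Hence $L\Phi_n=-(\Sigma+n)^{-2}$, and $f$ solves \eqref{poisson}. It is smooth up to the horizon and axes, and analytic in $1/u$ at infinity. The function $\Phi_0$ is the kernel of \cite{Hu}.

Now consider $E(n,n')=\langle\Phi_n(\Sigma+n')^{-2}\rangle$. Combine the two denominators with a Feynman parameter $\vartheta$, and use $\langle\ell^{-3}\rangle=\tau/(2c_1c_2c_3)$. After rescaling $x$,
\begin{equation}
 E=\int_0^1d\vartheta\int_0^\infty\frac{dx}{(1+\tau x)D_aD_b},\qquad D_j=\Sigma_j+m+x(\Sigma_j+n)(\Sigma_j+n'),
\end{equation}
where $m=(1-\vartheta)n+\vartheta n'$. We also write $\bar m=n+n'-m$. The $\vartheta$ integral simplifies because
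\[
 D_a-D_b=(a^2-b^2)\big[1+x(\Sigma_a+\Sigma_b+n+n')\big],\qquad
 \int_0^1\frac{d\vartheta}{D_j}=\int_0^1\frac{d\vartheta}{(\Sigma_j+m)[1+x(\Sigma_j+m)]}.
\]
The $x$ integral is then elementary. The terms in $\log(\Sigma_a+\Sigma_b+n+n')$ cancel under $\vartheta\to1-\vartheta$, leaving
\begin{equation}\label{Enn}
 E=\frac1{a^2-b^2}\int_0^1d\vartheta\left[\frac{\log[(\Sigma_a+m)/\tau]}{(a^2\Sigma_b+m)(\Sigma_b+\bar m)}-(a\leftrightarrow b)\right].
\end{equation}

The source $\ft$ is $[c\nu\,\pd_n^2+(\nu^2/2-2c)\pd_n](\Sigma+n)^{-2}$ at $n=0$. We obtain $(\ft,\ft)$ by applying this operator to \eqref{Enn} in both variables, which requires the Taylor expansion of the integrand through fourth order. The $\vartheta$ averages are symmetric under $m\leftrightarrow\bar m$, and the coefficients needed are
\[
\begin{array}{lll}
 nn':&\tfrac13,\ \tfrac23&\text{in }m^2,\ m\bar m;\\[2pt]
 n^2n':&\tfrac14,\ \tfrac5{12}&\text{in }m^3,\ m^2\bar m;\\[2pt]
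 n^2n'^2:&\tfrac15,\ \tfrac3{10},\ \tfrac8{15}&\text{in }m^4,\ m^3\bar m,\ m^2\bar m^2 .
\end{array}
\]
In the first term of \eqref{Enn}, $\log(\Sigma_a/\tau)=-\log(1-z_a)$ acquires the coefficient $\nu^3P(\Omega_b^2)/z_a^3$. Completing the logarithm to $\Lambda(z_a)$ removes all poles at $a=0$, and we find
\begin{equation}\label{tt}
 (\ft,\ft)=\nu^3\,\frac{P(\Omega_b^2)\Lambda(z_a)-P(\Omega_a^2)\Lambda(z_b)}{a^2-b^2}+\frac{R_a-R_b}{a^2-b^2}.
\end{equation}
Here $R_b$ is obtained by exchanging $a\leftrightarrow b$ in
\begin{align}
 R_a={}&\frac{\nu\Sigma_a^2}{12}+\frac{\nu^2(1+\Sigma_a)}{24}+\frac{b^2\Sigma_b}6-\frac{2b^4(3\Sigma_a^2+4\Sigma_a-5)}{15\nu\Sigma_a}\nonumber\\
 &-c\left[\frac{\Sigma_a(4+3\Sigma_a)}{6\Sigma_b}+\frac{4+6\Sigma_a+3\Sigma_a^2}{12}+\frac{b^2}{5\Sigma_a^2}\right]\nonumber\\
 &+\frac{2c^2}{15}\left[\frac{10+15\Sigma_a+6\Sigma_a^2}{\nu\Sigma_b^2}+\frac{5+10\Sigma_a+9\Sigma_a^2+3\Sigma_a^3}{\nu^2}\right].
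\end{align}

\subsection{The rational terms}\label{app:rat}

The constants introduced in Section~\ref{sec:main} are
\begin{equation}
 Z_\infty=\frac{2(\nu+\tau)^2+4\tau}\nu,\qquad Y_0=-2-\frac{2+4\tau}\nu-\frac{4\tau+2\tau^2}{\nu^2},\qquad Y_1=\frac{2-2\tau}\nu-\frac{4\tau+2\tau^2}{\nu^2}.
\end{equation}
Inserting \eqref{shifts} into \eqref{invert} gives the shifts that determine $\delta\cK$,
\begin{align}
 \delta\log\nu&=\frac{2(\nu-4)}\tau(Y_0+Y_1)+(12-4\tau-2\nu)Y_0+(8-\tau-\nu)Y_1,\nonumber\\
 \delta\log(1-\tau)&=(4-3\tau-\nu)Y_0+(4-\tau-\nu)Y_1 .
\end{align}

To compute $\langle\Sigma\tr HX\rangle$, identify a constant covector with the quadratic polynomial $\Pi(s)$ obtained by evaluating it on $K(s)$. By \eqref{H} and Lagrange interpolation, $\Sigma H$ maps $\Pi$ to
\begin{equation}
 \Sigma H_0\,\Pi(s)+\frac{32\mu^2s}{\Sigma^6}\big[(e+4v)\Pi(u)(s-v)-(e+4u)\Pi(v)(s-u)\big].
\end{equation}
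Let $N=\tau-1+\tau^2/\nu$. By \eqref{moments}, the integral of this expression is $(6\nu-16N)\Pi+s^2A[\Pi]-sB[\Pi]$, where
\begin{equation}
\begin{aligned}
 A[1]&=-\tfrac{32}3(N+\nu+\tau),& A[s]&=\tfrac83(2N+\nu+\tau),& A[s^2]&=\tfrac{16}3(4N-\nu),\\
 B[1]&=-5A[s],& B[s]&=\tfrac{32}3(\nu-N),& B[s^2]&=\tfrac83(2N-\nu-\tau).
\end{aligned}
\end{equation}
With $\Pi_a=(s-1)(s-s_b)$ and $\Pi_b=(s-1)(s-s_a)$, Eq.~\eqref{X} gives
\begin{equation}
 2\langle\Sigma\tr HX\rangle=(6\nu-16N)(a^2+b^2)(Y_0+Y_1)-\sum_j\eta_j\,\frac{s_jB[\Pi_j]+s_j^2A[\Pi_j]}{\Pi_j(s_j)} .
\end{equation}
The last sum is a combination of $Y_0$, $Y_1$ and $Y_2=-(a^2+b^2)Y_1-cY_0$. The parenthesis in \eqref{W} therefore equals $8w\cK/(3\nu^2)+C_0Y_0+C_1Y_1$, with
\begin{align}
 C_0&=\frac{8\nu(\nu-4)}\tau-\frac13\Big[8\nu^2-(316-236\tau)\nu+576-1024\tau+512\tau^2-(384-320\tau)\frac{\tau^2}\nu\Big],\nonumber\\
 C_1&=\frac{8\nu(\nu-4)}\tau-\frac13\Big[8\nu^2-(180-72\tau)\nu+192-320\tau+128\tau^2+\frac{64\tau^3}\nu\Big].
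\end{align}

Apart from the $\Lambda$ terms of \eqref{tt}, $\mathcal W$ is thus $16\nu(\nu-4)/\tau+W_1+W_2+W_3+W_4$, where
\begin{equation}
\begin{aligned}
 W_1&=\langle\mathcal R-4f_*\fs\rangle,& W_2&=\frac{256}3\,\frac{R_a-R_b}{a^2-b^2},\\
 W_3&=-\frac{16}3\nu Z_\infty-\frac{8w\cK}{3\nu^2},\qquad& W_4&=\Big(\frac23\nu^2-C_0\Big)Y_0-C_1Y_1-\frac{16\nu(\nu-4)}\tau .
\end{aligned}
\end{equation}
Each $W_i$ is a polynomial in $\tau$ and $\nu^{\pm1}$, with the coefficients listed in Table~\ref{tab}. Their sum is $-32\mathcal P/315$, and $\mathcal B=-\pi\mathcal W/32$ gives \eqref{B}.

\begin{table}[ht]
\centering\small
\caption{Coefficients of $315\,W_i$. The last column gives the coefficients of $-32\mathcal P$.}\label{tab}
\medskip
$\begin{array}{l|rrrr|r}
 & W_1 & W_2 & W_3 & W_4 & \text{sum}\\\hline
 \nu^2 & 1332 & 3360 & -3360 & -2100 & -768\\\hline
 \nu & -6436 & -24640 & 0 & 81060 & 49984\\
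 \nu\tau & 11856 & 22400 & -6720 & -55440 & -27904\\\hline
 1 & -33840 & 31360 & 3360 & -132720 & -131840\\
 \tau & -10344 & -90048 & -6720 & 353640 & 246528\\
 \tau^2 & 39300 & 65856 & -3360 & -225540 & -123744\\\hline
 1/\nu & 165760 & 35840 & -40320 & -161280 & 0\\
 \tau/\nu & -273536 & 3584 & 33600 & 33600 & -202752\\
 \tau^2/\nu & 50032 & -146048 & 0 & 472080 & 376064\\
 \tau^3/\nu & 61416 & 99456 & 0 & -373800 & -212928\\\hline
 1/\nu^2 & -107520 & 0 & 107520 & 0 & 0\\
 \tau/\nu^2 & 392448 & 91392 & -161280 & -322560 & 0\\
 \tau^2/\nu^2 & -456960 & -107520 & 80640 & 483840 & 0\\
 \tau^3/\nu^2 & 122496 & -59136 & 0 & 120960 & 184320\\
 \tau^4/\nu^2 & 45696 & 75264 & 0 & -282240 & -161280\\\hline
 \tau/\nu^3 & -35840 & 35840 & 0 & 0 & 0\\
 \tau^2/\nu^3 & 125440 & -17920 & -107520 & 0 & 0\\
 \tau^3/\nu^3 & -164864 & -50176 & 53760 & 161280 & 0\\
 \tau^4/\nu^3 & 69888 & 10752 & 0 & -80640 & 0\\
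 \tau^5/\nu^3 & 13056 & 21504 & 0 & -80640 & -46080
\end{array}$
\end{table}

\clearpage
\end{document}
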